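\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\def\H{\mathbb H}
\newcommand{\CAT}{\mathrm{CAT}(-1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Rigidity of hyperbolic polyhedral $3$-manifolds among all cone metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Yang proved that a gluing of ideal, or of hyper-ideal, hyperbolic tetrahedra is determined by its curvature among the gluings along the same triangulation. We remove the restriction on the competing metric. We show that a polyhedral metric with no edge of zero curvature is determined by its curvature among all hyperbolic cone metrics. The cone angles may be arbitrarily large, and ideal and hyper-ideal vertices may be mixed. We also show that the statement fails when a single edge has zero curvature. The proof straightens the triangulation in the completed universal cover of the complement of the edges.
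\end{abstract}

\section{Introduction}

\subsection{Statements of results}

This paper is about the rigidity of spaces glued from ideal and hyper-ideal hyperbolic tetrahedra. Luo and Yang \cite[Theorem 1.2]{LY} showed that two gluings along the same triangulation are isometric if they have the same cone angles. The glued space is a hyperbolic cone-manifold, in which the faces of the triangulation are no longer visible. One therefore wants to know whether the cone angles determine it among gluings along other triangulations, and indeed among all cone-manifolds of its topological type. We prove that they do if no edge has cone angle $2\pi$, and that this hypothesis cannot be dropped.

The variational method of \cite{LY} needs a triangulation that is geometric for both metrics, and our task is to produce one. The difficulty is that in a general cone metric a triangle spanned by three cone lines might be bent around other cone lines. We exclude this by comparing two estimates in the completed universal cover of the regular part. This space is $\CAT$, which bounds distances from above. Its developing map is $1$-Lipschitz, which bounds them from below. On the edges of a tetrahedron the two bounds agree.

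To state the results, let $(M,\T)$ be a connected closed triangulated pseudo $3$-manifold with vertex set $V$ and edge set $E$. We assume that no edge is glued to itself in reverse. Then $M-V$ is a $3$-manifold, and the link $F_v$ of each vertex $v$ is a closed surface. Declare each vertex to be either \emph{ideal} or \emph{hyper-ideal}. Let $X$ be obtained from $M$ by deleting the ideal vertices and open regular neighborhoods of the hyper-ideal ones. The choice of vertex types is part of each metric below.

\begin{definition}
A \emph{polyhedral metric} on $(M,\T)$ is a gluing, in the pattern of $\T$, of hyperbolic tetrahedra that are truncated at the hyper-ideal vertices and decorated by horospheres at the ideal vertices. The gluing maps are isometries that respect the decorations.
\end{definition}

\begin{definition}
Let $\Sigma\subset E$. A \emph{hyperbolic cone metric} on $(M,\Sigma)$ is a length metric on $X$ with the following properties.
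\begin{enumerate}[(a)]
\item Away from $\Sigma$ it is hyperbolic, with totally geodesic boundary.
\item Near a point of an edge $e\in\Sigma$ it has the form
\begin{equation}\label{model}
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,\qquad \theta\in\R/k(e)\mathbb Z,
\end{equation}
where $e=\{r=0\}$, and where $z\geqslant0$ if the point lies on $\partial X$.
\item An ideal vertex $v$ has a punctured neighborhood $F_v\times[0,\infty)$ with metric $e^{-2t}g_v+dt^2$. Here $g_v$ is a Euclidean cone metric, and $\Sigma$ meets the neighborhood in vertical rays.
\end{enumerate}
The \emph{cone angle} $k(e)$ can be any positive number. The \emph{curvature} at $e$ is $2\pi-k(e)$. The edge is \emph{flat} if $k(e)=2\pi$, and \emph{singular} otherwise.
\end{definition}

The faces and tetrahedra of $\T$ play no part in the second definition. A polyhedral metric is a cone metric on $(M,\Sigma)$ for any $\Sigma$ that contains its singular edges.

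\begin{theorem}\label{main}
A hyperbolic cone metric on $(M,E)$ is determined up to isometry by its curvature. In particular, let $g$ be a polyhedral metric on $(M,\T)$ without flat edges. Then every hyperbolic cone metric with the same singular edges and the same cone angles as $g$ is isometric to $g$.
\end{theorem}

The competing metric may be polyhedral for any other triangulation of $M$. It is not assumed to be polyhedral at all, or to have the same vertex types as $g$. On hyper-ideal polyhedral metrics the curvature map is a local diffeomorphism \cite{Luo}, so those without flat edges form an open dense set.

Theorem \ref{main} comes from the following description of all cone metrics on $(M,E)$.

\begin{theorem}\label{straight}
Every hyperbolic cone metric on $(M,E)$ is isometric to a polyhedral metric on $(M,\T)$, by a map that preserves each vertex and each edge.
\end{theorem}

This turns the volume optimization of \cite{LY} into an existence criterion for cone metrics. The angle assignments below are those defined in \cite[\S2.5 and \S6]{LY}.

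\begin{corollary}\label{exist}
Let $k\colon E\to\R_{>0}$. There is a cone metric on $(M,E)$ with cone angles $k$ and all vertices ideal (respectively hyper-ideal) if and only if the volume on the non-negative angle assignments (respectively those of hyper-ideal type) with cone angles $k$ attains its maximum at a positive assignment.
\end{corollary}

The strongest statement one could hope for is that every polyhedral metric, with or without flat edges, is determined among cone metrics by its singular edges and their cone angles. This is false.

\begin{theorem}\label{example}
There exist $(M,\T)$, an edge $e_1$ of valence four, and two non-isometric hyperbolic cone metrics $g_0,g_1$ on $(M,E-\{e_1\})$ with the same curvature, such that $g_0$ is a polyhedral metric on $(M,\T)$ whose only flat edge is $e_1$. One can take all vertices ideal, or all vertices hyper-ideal.
\end{theorem}

A single flat edge that lies in exactly three distinct tetrahedra does no harm. A $3$--$2$ move deletes it, and Theorem \ref{main} applies to the new triangulation.

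One case is left open. We do not know whether two polyhedral metrics on different triangulations, both with flat edges, must be isometric if they have the same curvature. Theorem \ref{main} gives this when the edges common to the two triangulations contain the edge set of some triangulation that includes all singular edges. Theorem \ref{example} does not decide the question, because $g_1$ is built with a non-convex octahedron.

Let us compare with earlier work. Xu \cite{Xu} extended the hyper-ideal theorem of \cite{LY} to competitors with degenerate tetrahedra, and Casella, Luo and Tillmann \cite{CLT} studied incomplete gluings of ideal tetrahedra. Both keep the triangulation fixed. For cone-manifolds with no given triangulation, see the local and infinitesimal rigidity theorems of Hodgson--Kerckhoff \cite{HK} and Mazzeo--Montcouquiol \cite{MM} for angles below $2\pi$, and the global theorems of Kojima \cite{Ko} and Weiss \cite{We} for angles at most $\pi$. Li and Xiang \cite{LX} recently treated compact convex polyhedra. Theorem \ref{main} puts no bound on the angles, and asks instead that the cone lines be the edges of a triangulation.

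Some hypothesis of this kind is needed. Izmestiev \cite{Iz} constructed non-isometric cone-manifolds with equal cone angles from the twisted octahedra of Sch\"onhardt and Wunderlich \cite{Wu}. Theorem \ref{example} also uses a pair of octahedra with equal edge lengths, and the new point is that one of the two metrics is polyhedral. Curvature bounds for completed branched covers are a standard tool, see \cite{Al}. The straightening of faces is analogous to Adams' theorem on thrice-punctured spheres \cite{Ad}.

Section 2 collects facts on tetrahedra and $\CAT$ spaces. Section 3 straightens a single tetrahedron. Theorems \ref{main} and \ref{straight} and Corollary \ref{exist} are proved in Section 4, and Theorem \ref{example} in Section 5.

\section{Preliminaries on tetrahedra and $\CAT$ spaces}

\subsection{Tetrahedra with ideal and hyper-ideal vertices}

We use the hyperboloid model $\H^3\subset\R^{3,1}$. Let $v$ be a point of $\H^3$, a future light-like vector, or a unit space-like vector, so that $\varepsilon_v=\langle v,v\rangle$ is $-1$, $0$ or $1$. The function
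$$\varphi_v(x)=-\langle x,v\rangle$$
is respectively $\cosh$ of the distance to a point, $\exp$ of the signed distance to a horosphere, or $\sinh$ of the signed distance to a plane. It solves $y''=y$ along geodesics. We call $v$ a \emph{vertex vector} if $\varepsilon_v\in\{0,1\}$.

An \emph{edge} between vertex vectors $v,w$ is a geodesic segment, ray or line in $\operatorname{span}(v,w)$ that runs from the plane or ideal point of $v$ to that of $w$, and has $\varphi_v,\varphi_w>0$ on its interior. It consists of all points of $\H^3\cap\operatorname{span}(v,w)$ with $\varphi_v,\varphi_w\geqslant0$. The number $c=-\langle v,w\rangle$ is positive. It equals $2e^l$, $e^l$ or $\cosh l$ according as $\varepsilon_v+\varepsilon_w$ is $0$, $1$ or $2$, where $l$ is the signed \emph{length} of the edge.

Four linearly independent vertex vectors that are pairwise joined by edges define a \emph{tetrahedron}, the closed convex hull of the six edges. It has four \emph{faces}. At each hyper-ideal vertex it also has a \emph{truncation triangle}, orthogonal to the adjacent faces. Its only points at infinity are its ideal vertices.

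Fix which vertices are ideal, and write $l,\alpha\in\R^6$ for the edge lengths and the dihedral angles. Changes of decoration move $l$ along a linear subspace $\mathcal D$. We use two known facts.
\begin{enumerate}[(1)]
\item (\cite{BB,FP}) The map $\alpha$ identifies the isometry classes of undecorated tetrahedra with the convex set $\mathcal B$ of positive vectors whose sum at each vertex is $\pi$ if the vertex is ideal, and less than $\pi$ if it is hyper-ideal.
\item (\cite{Sch,Luo}) If all vertices are hyper-ideal, then $\partial\alpha/\partial l$ is symmetric and positive definite.
\end{enumerate}

The next lemma is a form of Schlenker's concavity of the volume \cite{Sch}. We derive it from (1) and (2).

\begin{lemma}\label{mono}
The matrix $H=\partial\alpha/\partial l$ is symmetric and positive semi-definite, with kernel $\mathcal D$. Two tetrahedra with the same vertex types and $\alpha\neq\alpha'$ satisfy $(\alpha-\alpha')\cdot(l-l')>0$.
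\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the vertex vectors, with diagonal entries $\varepsilon_i$ and off-diagonal entries $-c_{ij}$. The Gram matrix of the unit normals of the faces is $G^{-1}$, rescaled by a positive diagonal matrix. So $\alpha$ is a smooth function of $G$, and $H$ has entries
$$\frac{\partial\alpha_{ij}}{\partial c_{kh}}\sqrt{c_{kh}^2-\varepsilon_k\varepsilon_h}.$$
Replace the zero diagonal entries of $G$ by a small $t>0$. After normalizing the vectors this gives a hyper-ideal tetrahedron, and the same formula gives its matrix $H$. Letting $t\to0$ in (2), we see that $H$ is symmetric and positive semi-definite.

Inverting the Gram matrix of the normals gives a smooth map $s\colon\mathcal B\to\R^6$ with $\alpha\circ s=\mathrm{id}$ and $l-s(\alpha(l))\in\mathcal D$. Hence $\ker H=\mathcal D$. A non-zero tangent vector $\xi$ of $\mathcal B$ is orthogonal to $\mathcal D$, and $\xi\cdot ds(\xi)=H\,ds(\xi)\cdot ds(\xi)>0$. Integrating along the segment from $\alpha'$ to $\alpha$ gives the inequality.
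\end{proof}

For unmixed vertex types the following is the theorem of Luo and Yang. The mixed case is a routine consequence of Lemma \ref{mono}.

\begin{proposition}\label{fixed}
Two polyhedral metrics on $(M,\T)$ with the same curvature are isometric.
\end{proposition}

\begin{proof}
Let $n_v$ be the number of triangles in $F_v$. The sum of the cone angles over the ends of edges at $v$ is $\pi n_v$ if $v$ is ideal, and smaller otherwise. So the two metrics have the same vertex types. Moreover
$$\sum_\sigma(\alpha_\sigma-\alpha'_\sigma)\cdot(l_\sigma-l'_\sigma)=\sum_{e\in E}\big(k(e)-k'(e)\big)\big(l(e)-l'(e)\big)=0,$$
where $\sigma$ runs over the tetrahedra. By Lemma \ref{mono}, corresponding tetrahedra have the same angles, so they are isometric. An isometry between two faces is determined by the correspondence of their vertices. Hence these isometries fit together.
\end{proof}

\subsection{Facts on $\CAT$ spaces}

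The following facts are in \cite[II.1, II.2, II.4, II.11]{BH}. None requires local compactness. A gluing of $\CAT$ spaces along complete convex subsets is $\CAT$. A complete simply connected length space that is locally $\CAT$ is $\CAT$. In such a space local geodesics are geodesics. A closed connected locally convex subset is convex, and contains a nearest point to any given point.

We also use Reshetnyak's theorem \cite{Re}: for a closed geodesic polygon in a $\CAT$ space, there is a $1$-Lipschitz map from a convex polygonal region in $\H^2$ that sends the sides of the region isometrically onto the given sides.

\section{Tetrahedra in a cone metric}

Throughout this section we fix a hyperbolic cone metric on $(M,E)$.

\subsection{The completed universal cover}

Let $X_0$ be $X$ with the edges removed. It deformation retracts to the dual graph of $\T$. So $\T$ lifts to a triangulation $\widetilde\T$ of the universal cover of $X_0$ whose dual graph is a tree. In particular, the six edges of a tetrahedron of $\widetilde\T$ are distinct. A meridian of an edge is a loop without backtracking in the dual graph, so it has infinite order in $\pi_1(X_0)$.

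Let $Y$ be the metric completion of the universal cover of $X_0$. Near an added point, $Y$ is isometric to the space $\H_\infty$ given by \eqref{model} with $\theta\in\R$, or to its half $z\geqslant0$. The added points form disjoint geodesics, one for each edge of $\widetilde\T$. We call them the \emph{edges} of $Y$. The vertices of $\widetilde\T$ correspond to the components of the preimages in $Y$ of $\partial X$ and of the cusp neighborhoods. We call these components the \emph{vertices} of $Y$.

\begin{lemma}
The space $Y$ is $\CAT$, and its boundary components are convex.
\end{lemma}

\begin{proof}
The space $\H_\infty$ is glued from a sequence of right-angled wedges of $\H^3$ along half-planes, so it is $\CAT$. Its subsets $z\geqslant0$ and $z=0$ are convex. Every loop in $Y$ can be pushed off the edges, so $Y$ is simply connected. Now apply \S2.2.
\end{proof}

The developing map extends to a $1$-Lipschitz map $D\colon Y\to\H^3$. In the local model it reduces $\theta$ modulo $2\pi$. It sends each boundary component into a plane, and each cusp into a horoball.

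Thus each vertex $A$ of $Y$ has a vertex vector $v_A$. We normalize it so that $\varphi_A=\varphi_{v_A}\circ D$ equals $\sinh d(A,\cdot)$ near $A$ if $A$ is a boundary component, and equals $e^{-t}$ on $A$ if $A$ is a cusp. An edge of $Y$ from $A$ to $B$ is mapped isometrically onto an edge between $v_A$ and $v_B$.

We also allow $A$ to be a point of $Y$. In that case put $v_A=D(A)$ and $\varphi_A=\varphi_{v_A}\circ D$. In all cases write $\varepsilon_A=\langle v_A,v_A\rangle$.

\subsection{Distance functions}

The intrinsic counterpart of $\varphi_A$ is
$$f_A(x)=\begin{cases}\cosh d(A,x)&\text{if $A$ is a point},\\ \sinh d(A,x)&\text{if $A$ is a boundary component},\\ \lim_{t\to\infty}2e^{-t}\cosh d(\gamma(t),x)&\text{if $A$ is a cusp}.\end{cases}$$
In the last case $\gamma(t)$ is a vertical ray in $A$, parametrized by the coordinate $t$. The limit exists because $d(\gamma(t),x)-t$ is non-increasing and bounded below. It does not depend on the ray, because two vertical rays in $A$ are at distance $O(e^{-t})$. Note also that
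\begin{equation}\label{limit}
\lim_{t\to\infty}2e^{-t}D(\gamma(t))=v_A.
\end{equation}

\begin{lemma}\label{basic}
Let $A$ be a point or a vertex of $Y$.
\begin{enumerate}[(a)]
\item $f_A\geqslant\varphi_A$. If $A$ is a vertex, equality holds on every edge that ends at $A$.
\item $f_A''\geqslant f_A$ along every geodesic, in the sense of distributions. In particular, $f_A$ is convex.
\item Along a unit speed path, both $y=f_A$ and $y=\varphi_A$ satisfy $(y')^2\leqslant y^2+\varepsilon_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (a) holds because $D$ is $1$-Lipschitz. For a cusp one also uses \eqref{limit}. On an edge that ends at $A$, measuring distance along the edge gives the opposite inequality. Part (c) holds because both functions are $\cosh$, $\exp$ or $\sinh$ of a $1$-Lipschitz function.

Part (b) says that on a geodesic segment $[a,b]$, the function $f_A$ lies below the solution of $y''=y$ with the same end values. For a point this is the $\CAT$ inequality, and for a cusp it follows by taking the limit.

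For a boundary component (compare \cite{AB}), let $a',b'\in A$ be the nearest points to $a,b$. Apply Reshetnyak's theorem to the quadrilateral $abb'a'$, and let $J\subset\H^2$ be the side corresponding to $[a',b']\subset A$. On $[a,b]$ we have $f_A\leqslant\sinh d(J,\cdot)$, with equality at $a$ and $b$. The function $\sinh d(J,\cdot)$ is the supremum of $0$ and of the functions $\varphi_v$ with $\varepsilon_v=1$ and $\varphi_v\leqslant0$ on $J$. It therefore satisfies $y''\geqslant y$, and (b) follows.
\end{proof}

The main step is the following lemma.

\begin{lemma}\label{key}
Let $L$ be an edge of $Y$ with ends at the vertices $B$ and $C$. Suppose that either
\begin{enumerate}[(i)]
\item $A$ is a vertex joined by edges to both $B$ and $C$, or
\item $A$ is a point with $f_B(A)=\varphi_B(A)$ and $f_C(A)=\varphi_C(A)$.
\end{enumerate}
Then $f_A=\varphi_A$ on $L$.
\end{lemma}

\begin{proof}
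Since $D(L)$ is a geodesic, the function $u=f_A-\varphi_A$ satisfies $u\geqslant0$ and $u''\geqslant u$ on $L$. Suppose that $u(x)>0$ at an interior point $x$. By convexity, the derivative of $u$ at $x$ is non-negative in one of the two directions, say towards $B$. At distance $s$ from $x$ in that direction,
\begin{equation}\label{grow}
u\geqslant u(x)\cosh s\qquad\text{and}\qquad u'\geqslant u(x)\sinh s.
\end{equation}

{\bf Case 1.} $B$ is a cusp. Let $\gamma(t)$ be the end of $L$ in $B$. Under (ii), the definition of $f_B$ and \eqref{limit} give
$$2e^{-t}u(\gamma(t))\to f_B(A)-\varphi_B(A)=0.$$
Under (i), let $\gamma_1(t)$ be the end in $B$ of the edge from $A$ to $B$. Along $\gamma_1$ we have $f_A=\varphi_A=O(e^t)$, and $d(\gamma(t),\gamma_1(t))=O(e^{-t})$. By Lemma \ref{basic}(c), $u(\gamma(t))=O(1)$. Both conclusions contradict \eqref{grow}.

{\bf Case 2.} $B$ is a boundary component. Put $c=-\langle v_A,v_B\rangle\geqslant0$. We claim that $f_A$ attains its minimum over $B$ at a point $q_0$ with
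\begin{equation}\label{foot}
f_A(q_0)^2+\varepsilon_A=c^2.
\end{equation}
Under (ii), take the nearest point to $A$. Then $f_A(q_0)^2-1=f_B(A)^2=\varphi_B(A)^2=c^2$.

Under (i), take the endpoint of the edge from $A$ to $B$. Then $f_A(q_0)=\varphi_A(q_0)$. Since $v_A$ lies in the span of $D(q_0)$ and $v_B$, we have $v_A=f_A(q_0)D(q_0)-c\,v_B$. This gives \eqref{foot}. It also gives, for $q\in B$,
$$f_A(q)\geqslant\varphi_A(q)=f_A(q_0)\cosh d(D(q),D(q_0))\geqslant f_A(q_0).$$
This proves the claim.

Now let $q$ be the endpoint of $L$ on $B$, and let $n$ be the unit vector at $q$ pointing along $L$. The derivative of $\varphi_A$ in the direction $n$ is $-c$. Write $-a$ for the derivative of $f_A$ in that direction. By \eqref{grow}, $u$ decreases in the direction $n$, so $a>c$.

Let $m$ be the unit vector at $q$ pointing to $q_0$, and write $-b$ for the derivative of $f_A$ in the direction $m$. Put $b=0$ if $q=q_0$. The geodesic from $q_0$ to $q$ lies in $B$. Along it $y=f_A$ is non-decreasing and satisfies $y''\geqslant y$, so $(y')^2-y^2$ is non-decreasing. Hence $b\geqslant0$ and
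$$b^2\geqslant f_A(q)^2-f_A(q_0)^2.$$

The vectors $n$ and $m$ are orthogonal. They span a small quarter disc in a half-plane $\theta=\text{const}$ of the local model. The function $f_A$ is convex on this quarter disc, so its directional derivative at $q$ is sublinear. In the unit direction of $an+bm$ the derivative is therefore at most $-\sqrt{a^2+b^2}$. By Lemma \ref{basic}(c),
$$a^2+b^2\leqslant f_A(q)^2+\varepsilon_A.$$
If $q=q_0$, this inequality is Lemma \ref{basic}(c) along $L$. The last two inequalities and \eqref{foot} give $a^2\leqslant c^2$, which contradicts $a>c\geqslant0$.
\end{proof}

\subsection{Straight tetrahedra}

\begin{lemma}\label{hull}
If $D$ preserves distances on a set $Z\subset Y$, then it maps the closed convex hull of $Z$ isometrically onto the closed convex hull of $D(Z)$.
\end{lemma}

\begin{proof}
Let $Z'\supset Z$ be a maximal set on which $D$ preserves distances. It is closed. Take $x,y,z\in Z'$ and $w\in[x,y]$. Being $1$-Lipschitz, $D$ maps $[x,y]$ isometrically onto $[D(x),D(y)]$. The points $D(x),D(y),D(z)$ form a comparison triangle for $x,y,z$, so
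$$d(w,z)\leqslant d(D(w),D(z))\leqslant d(w,z).$$
By maximality $w\in Z'$. Thus $D$ maps the complete convex set $Z'$ isometrically onto a closed convex subset of $\H^3$, and the lemma follows.
\end{proof}

Let $\sigma$ be a tetrahedron of $\widetilde\T$, with vertices $A_1,\dots,A_4$, vertex vectors $v_1,\dots,v_4$ and edges $L_{ij}$. Let $P_\sigma\subset Y$ be the closed convex hull of its six edges.

\begin{proposition}\label{tetra}
The vectors $v_1,\dots,v_4$ define a tetrahedron $\tau_\sigma$, and $D$ maps $P_\sigma$ isometrically onto $\tau_\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(a) and Lemma \ref{key}(i), we have $f_{A_h}=\varphi_{A_h}$ on all six edges, for each $h$. So every point $p$ of the six edges satisfies hypothesis (ii) of Lemma \ref{key} for each of the six edges. The conclusion $f_p=\varphi_p$ says that $D$ preserves distances on the union of the edges. By Lemma \ref{hull}, it remains to show that the $v_i$ are linearly independent.

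At an interior point $p$ of $L_{12}$, all four numbers $\varphi_{A_i}(p)=f_{A_i}(p)$ are positive. So a non-trivial linear relation has coefficients of both signs, and can be written as
$$w=\sum_{i\in I}a_iv_i=\sum_{j\in J}a_jv_j$$
with $I,J$ disjoint and non-empty and all coefficients positive. Recall that $\langle v_i,v_j\rangle<0$ for $i\neq j$. Using one expression for $w$ or the other, we get $\langle w,v_h\rangle<0$ for all $h\in I\cup J$, and hence $\langle w,w\rangle<0$. Vertex vectors are not time-like, so $I$ and $J$ both have two elements. Also $\langle w,D(p)\rangle<0$, so a positive multiple of $w$ is a point of $\H^3$. This point lies on the images of two opposite edges. These edges are disjoint, and $D$ is injective on their union. This is a contradiction.
\end{proof}

\begin{lemma}\label{empty}
The set $P_\sigma$ meets no edge of $Y$ other than the six edges of $\sigma$.
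\end{lemma}

\begin{proof}
Suppose that another edge $L$ meets $P_\sigma$ at $y$. Then $D(y)$ does not lie on an edge of $\tau_\sigma$. Use the local model around $y$. Two points off the axis whose $\theta$-coordinates differ by slightly more than $\pi$ are joined by a geodesic through the axis, and $D$ strictly decreases their distance. The intersection of $P_\sigma-L$ with a small ball around $y$ is connected, because $D$ identifies it with a convex body minus a line. So its $\theta$-coordinates fill an interval of length at most $\pi$. Consequently $\tau_\sigma$ has a supporting plane $\Pi$ at $D(y)$ that contains $D(L)$. There are two possibilities.

If $D(y)$ is not on a truncation triangle, then it is an interior point of a face, and $\Pi$ is the plane of that face. The line carrying $D(L)$ continues inside the face in both directions from $D(y)$.

If $D(y)$ is on the truncation triangle at $v_i$, then $y\in A_i$, because $A_i$ is convex. So $y$ is an endpoint of $L$, and both $D(L)$ and $\Pi$ are orthogonal to the triangle. Then $D(y)$ lies on a side of the triangle, $\Pi$ is again the plane of a face, and $D(L)$ enters that face.

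In the local model, only points of the axis are mapped to the line carrying $D(L)$. So in both cases $P_\sigma$ contains a neighborhood of $y$ in $L$, and in the first case $y$ is not an endpoint of $L$. Since $P_\sigma$ is closed, it contains all of $L$. Each end of $D(L)$ either meets a truncation triangle orthogonally or tends to an ideal vertex. Hence $D(L)=D(L_{ij})$ for some $i\neq j$. This contradicts the injectivity of $D$ on $P_\sigma$.
\end{proof}

\section{Global rigidity of cone metrics}

\subsection{A proof of Theorem \ref{straight}}

The deck group permutes the sets $P_\sigma$ isometrically, and respects the decorations given by the functions $\varphi_A$. If $\sigma$ and $\sigma'$ are adjacent, the hull of their three common edges is a face of both $P_\sigma$ and $P_{\sigma'}$. Take one tetrahedron $\tau_\sigma$ for each tetrahedron of $\T$, and glue along these faces. This gives a polyhedral metric $X'$ on $(M,\T)$, with cone angles $k'$ say, and a map
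$$\Phi\colon X'\to X$$
that is locally isometric on each tetrahedron. It maps each edge isometrically onto itself. By Lemma \ref{empty}, it maps no other point to an edge. We must show that $\Phi$ does not fold along faces.

{\bf Step 1.} We show that $k'(e)\geqslant k(e)$ for each edge $e$. Let $L$ be a lift of $e$, and let $\sigma_n$, $n\in\mathbb Z$, be the tetrahedra of $\widetilde\T$ around $L$, in order. Near $L$, the common face of $P_{\sigma_{n-1}}$ and $P_{\sigma_n}$ is a half-plane $\theta=\theta_n$. The dihedral angle of $P_{\sigma_n}$ at $L$ is $|\theta_{n+1}-\theta_n|$. If $e$ has valence $\nu$, then a meridian takes $\sigma_n$ to $\sigma_{n+\nu}$ and changes $\theta$ by $\pm k(e)$. Therefore
\begin{equation}\label{angles}
k'(e)=\sum_{n=0}^{\nu-1}|\theta_{n+1}-\theta_n|\geqslant|\theta_\nu-\theta_0|=k(e).
\end{equation}
Equality holds only if the sequence $\theta_n$ is monotone.

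{\bf Step 2.} We show that $k'=k$. Realize the link $F_v$ as a boundary component of $X$, or as a cusp cross-section far out in the cusp. It is a cone surface of curvature $\kappa=-1$ or $\kappa=0$. Let $F'_v$ be the corresponding surface in $X'$, which consists of $n_v$ geodesic triangles. Then $\Phi$ restricts to a map $F'_v\to F_v$ that is locally isometric on each triangle.

Let $p\in F_v$ be a point on an edge. It has exactly one preimage. Since $\theta_\nu-\theta_0=\pm k(e)$, the local degree there is $\pm1$. So the map has odd degree and is onto, and $\operatorname{area}F'_v\geqslant\operatorname{area}F_v$. The Gauss--Bonnet formula on both surfaces gives
$$\sum_pk'(p)=\pi n_v+\kappa\operatorname{area}F'_v\leqslant\pi n_v+\kappa\operatorname{area}F_v=\sum_pk(p),$$
where $p$ runs over the ends of edges at $v$. Together with Step 1, this shows that equality holds in \eqref{angles} for every edge.

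{\bf Step 3.} All the sequences $\theta_n$ are now monotone. So adjacent sets $P_\sigma$ lie on opposite sides of their common face, and the wedges around each edge fill its cone angle exactly once. Thus $\Phi$ is a local isometry, also along the edges and the boundary. It is proper, because it preserves the coordinate $t$ far out in the cusps. Hence it is a covering map. A point of an edge has exactly one preimage, so $\Phi$ is an isometry. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{exist}}

By Theorem \ref{straight}, two cone metrics on $(M,E)$ with the same curvature are isometric to two polyhedral metrics on $(M,\T)$ with the same curvature. These are isometric by Proposition \ref{fixed}. If $g$ has no flat edges, then a cone metric with the same singular edges as $g$ is a cone metric on $(M,E)$. This proves Theorem \ref{main}.

For the corollary, a cone metric on $(M,E)$ is polyhedral, so its dihedral angles form a positive assignment. This assignment maximizes the volume by \cite[Theorems 3.1(1) and 6.3(b)]{LY}. Conversely, a positive maximum point consists of the dihedral angles of a generalized metric, by \cite[Theorems 3.1(2) and 6.3(c)]{LY}. A degenerate tetrahedron has an angle equal to $0$, so this generalized metric is polyhedral. \qed

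\section{A polyhedral metric with one flat edge}

Let $O$ be the combinatorial octahedron with poles $N,S$ and equator $z_1,z_2,z_3,z_4$. Triangulate it by the four tetrahedra $NSz_jz_{j+1}$ around the \emph{axis} $NS$, with indices modulo $4$. Either all six vertices are ideal or all are hyper-ideal.

Given lengths $l\in\R^{12}$ for the edges of $O$ and a length $x$ for the axis, let $Q(l,x)$ be the gluing of the four tetrahedra with these lengths, when they exist. Let $\Psi(l,x)\in\R^{12}$ be its dihedral angles, and let $\omega(l,x)$ be its total angle at the axis.

\subsection{Two octahedra with the same edge lengths}

\begin{lemma}\label{octa}
For either type of vertices, there is a non-convex octahedron $P\subset\H^3$ with the following properties. Its dihedral angle at $z_4z_1$ exceeds $\pi$. If $l$ is its vector of edge lengths, then there is an $x$ such that $Q(l,x)$ exists and $\omega(l,x)=2\pi$.
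\end{lemma}

\begin{proof}
We begin with the ideal case. In the upper half-space model take $N=\infty$, $S=0$ and
$$z_1=1-2i,\qquad z_2=1+\delta-i\delta,\qquad z_3=5-\delta+i\delta,\qquad z_4=1+2i,$$
with $\delta>0$ small. The arguments of $z_1,\dots,z_4$ increase. The line through $z_1,z_4$ is $\operatorname{Re}z=1$, and the circle through $0,z_1,z_4$ is $|z|^2=5\operatorname{Re}z$. The points $z_2,z_3$ satisfy
\begin{equation}\label{lune}
\operatorname{Re}z>1\qquad\text{and}\qquad|z|^2<5\operatorname{Re}z.
\end{equation}

We check that the eight faces form an embedded surface. Fix $\psi$ strictly between $\arg z_1$ and $\arg z_4$. On the half-plane of points $(\rho e^{i\psi},h)$ with $\rho,h>0$, use the coordinates $\rho$ and $w=(\rho^2+h^2)/\rho$. Let $j\in\{1,2,3\}$ satisfy $\arg z_j\leqslant\psi\leqslant\arg z_{j+1}$. Suppose the ray of argument $\psi$ meets the segment $z_jz_{j+1}$ at radius $a$, and the circle through $0,z_j,z_{j+1}$ at radius $b$. Then the two faces containing $z_jz_{j+1}$ meet the half-plane in the boundary of the quadrant $\{\rho\leqslant a,\ w\geqslant b\}$. In the same way, the two faces containing $z_4z_1$ give the boundary of a quadrant $\{\rho\leqslant a_0,\ w\geqslant b_0\}$.

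The first inequality in \eqref{lune} gives $a_0<a$. After the inversion $z\mapsto1/\bar z$, the second gives $b<b_0$. So the second quadrant lies in the interior of the first. Hence the eight faces, with their vertices, form an embedded sphere. It bounds a polyhedral ball $P$, whose slices are the regions between the two quadrants. In particular, the angle of $P$ at $z_4z_1$ exceeds $\pi$.

Now keep the twelve edge lengths and multiply $\langle N,S\rangle$ by $s$. By \cite[Lemma 2.1]{LY}, the ideal tetrahedron $NSz_jz_{j+1}$ with the new lengths exists exactly when there is a Euclidean triangle with sides
$$|z_j|,\qquad|z_{j+1}|,\qquad\sqrt s\,|z_j-z_{j+1}|.$$
Its angle $\beta_j$ at the axis is the angle opposite the third side. In the limit $\delta=0$,
$$\cos\beta_1=\cos\beta_3=\frac{3-2s}{\sqrt5},\qquad\cos\beta_2=\frac{13-8s}{5},\qquad\cos\beta_4=\frac{5-8s}{5}.$$
All four triangles exist for $1<s<5/4$. As $s\to1$, the sum $\sum\beta_j$ tends to $2\arccos(-3/5)<2\pi$. As $s\to5/4$, it tends to
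$$2\arccos\frac1{2\sqrt5}+\arccos\frac35+\pi=2\pi-\arccos\frac9{10}+\arccos\frac35>2\pi.$$
So there are $s_0<s_1$ such that the four tetrahedra exist on $[s_0,s_1]$, with $\sum\beta_j<2\pi$ at $s_0$ and $\sum\beta_j>2\pi$ at $s_1$. These conditions persist for small $\delta>0$. The intermediate value theorem then gives $x$.

For the hyper-ideal case, view $P$ in the Klein model, dilate it by a factor $1+\eta$ with $\eta>0$ small, and truncate it along the polar planes of its vertices. The angle at $z_4z_1$ still exceeds $\pi$. Represent each vertex by the vector $(1,(1+\eta)p)$, where $p$ is its original position on the unit sphere. The Gram matrices of the four tetrahedra, with $\langle N,S\rangle$ multiplied by $s$, depend continuously on $(\eta,s)$, and so do their angles. Hence the conditions on $[s_0,s_1]$ persist for small $\eta$, and we conclude as before.
\end{proof}

\subsection{A proof of Theorem \ref{example}}

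Color the faces of $O$ black and white, so that each edge lies in one face of each color. Take copies $O_1,\dots,O_{2m}$ of $O$, with indices modulo $2m$. Glue $O_j$ to $O_{j+1}$ by the identity, along the black faces if $j$ is odd and along the white faces if $j$ is even. This gives a closed pseudo $3$-manifold $(M,\T)$. Its edges are the twelve edges of $O$, each shared by all copies, and the axes $e_1,\dots,e_{2m}$.

{\bf The metric $g_1$.} Take $P$, $l$ and $x$ from Lemma \ref{octa}, and let $\alpha_P\in\R^{12}$ be the dihedral angles of $P$. Let $\mathcal D\subset\R^{13}$ be the space of changes of decoration of $Q$, so that $\mathcal D=0$ in the hyper-ideal case.

By Lemma \ref{mono}, the derivative of $(\Psi,\omega)$ is symmetric and positive semi-definite. Its kernel consists of the vectors that restrict to a change of decoration on each tetrahedron. These changes agree on common faces, so the kernel is $\mathcal D$. Hence $(\Psi,\omega)$ induces a local diffeomorphism from $\R^{13}/\mathcal D$ to an affine space parallel to $\mathcal D^\perp$. It also follows that $\partial\omega/\partial x>0$.

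Fix $y\neq x$ close to $x$, and put $\omega_0=\omega(l,y)\neq2\pi$. Realize $O_1$ by $P$ and all other copies by $Q(l,y)$. The edge lengths match, so we obtain a cone metric $g_1$ on $(M,E-\{e_1\})$. Its cone angles are $\omega_0$ at $e_2,\dots,e_{2m}$, and $\alpha_P+(2m-1)\Psi(l,y)$ at the twelve edges.

{\bf The metric $g_0$.} For $l'$ near $l$, let $x(l')$ be the solution near $x$ of $\omega(l',x(l'))=2\pi$. Put
$$R(l')=\Psi(l',x(l'))-\alpha_P.$$
This smooth function is invariant under changes of decoration. In the ideal case, the vertex links of $P$ and of $Q(l',x(l'))$ are Euclidean quadrilaterals, so the entries of $R(l')$ have sum zero at each vertex. Thus $(R(l'),0)\in\mathcal D^\perp$ in both cases. By the implicit function theorem, for large $m$ the equation
$$(\Psi,\omega)(l',y')+\frac1{2m-1}\,(R(l'),0)=(\Psi,\omega)(l,y)$$
has a solution $(l',y')$ near $(l,y)$. Realize $O_1$ by $Q(l',x(l'))$ and all other copies by $Q(l',y')$. This is a polyhedral metric $g_0$ on $(M,\T)$ in which $e_1$ is flat. The equation says that its other cone angles are those of $g_1$. For large $m$, the cone angles at the twelve edges exceed both $2\pi$ and $\omega_0$. So $e_1$ is the only flat edge.

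{\bf The two metrics are not isometric.} Suppose there is an isometry from $g_0$ to $g_1$. It permutes the edges of cone angle $\omega_0$, so it preserves $\{N,S\}$. It therefore permutes the four equatorial edges, which are the singular edges with no end at $N$ or $S$.

In $g_0$, every face containing an equatorial edge has three singular sides, and consecutive faces around that edge make angles less than $\pi$. The angle of $P$ at $z_4z_1$ exceeds $\pi$. So the image $\Delta$ of one of these faces has $z_4z_1$ as a side and enters the interior of $P$. It is totally geodesic, and its singular points are exactly its three sides.

We claim that $\Delta$ does not leave $P$. Otherwise it crosses a face $\Delta'$ of $P$ transversally along a geodesic, which we extend as far as possible. If this geodesic reaches a singular point, then near that point $\Delta$ and $\Delta'$ are half-planes with the same boundary edge and a common ray. They then coincide, contrary to transversality. If it does not, then each of its ends tends to an ideal vertex or meets $\partial X$. In the latter case it meets $\partial X$ orthogonally, because $\Delta$ and $\Delta'$ both do. But such a geodesic in $\Delta'$ is one of its singular sides. This proves the claim.

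The sides of $\Delta$ are therefore edges of $P$. Three edges of an octahedron that form a triangle bound a face. So $\Delta$ is a face of $P$, although it enters the interior of $P$. This contradiction completes the proof. \qed

\end{document}
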